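\documentclass[reqno]{amsart}

\usepackage{amsmath, amsthm, amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\numberwithin{equation}{section}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\NN}{{\mathbb N}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\meas}{meas}
\newcommand{\ud}{\,\mathrm{d}}
\renewcommand{\O}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\weakto}{\rightharpoonup}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\F}{\mathbf{F}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\nn}{\mathbf{n}}

\title[Shear-induced migration in ducts]{Global weak solutions for shear-induced migration
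in ducts with vanishing shear rate and singular viscosity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We construct global weak solutions, for large and possibly discontinuous data, to the
Phillips model of shear-induced particle migration in pressure-driven flow along a
straight duct. The cross-section is any smooth or convex bounded planar domain, and no
symmetry is assumed in it. The model is not regularised: the viscosity blows up at
maximum packing, diffusion vanishes with the shear rate, and the particle flux contains
the gradient of the shear rate. The experimentally fitted parameters are admissible.
The proof rests on a new entropy inequality, in which the gradient of the shear rate is
balanced against the curvatures of the level lines of the velocity and of their
orthogonal trajectories. Compensated compactness and a bound on the area of the
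stagnant zones then yield strong convergence of the concentration. The solutions never
contain a jammed region of positive area, and their mean flow rate stays bounded away
from zero.
\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

\subsection{The shear-induced migration problem} \label{ssec:model}
Neutrally buoyant particles in a concentrated suspension drift across the streamlines of
a slow viscous flow, from regions of high shear to regions of low shear. Building on the
work of Leighton and Acrivos \cite{la87}, Phillips, Armstrong, Brown, Graham and Abbott
\cite{pa92} described this effect by coupling the Stokes equations to a nonlinear
conservation law for the particles. We consider their model in a straight duct
$\O\times\RR$ with cross-section $\O\subset\RR^2$. When the flow is axial and does not
vary along the duct, the three-dimensional equations reduce exactly, after scaling, to
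\begin{subequations}\label{eq:model}
\begin{align}
-\dive\big(\eta(\phi)\nabla u\big)&=G
 &&\mbox{in $\O\times(0,\infty)$,}\label{eq:mom}\\
\partial_t\phi&=\dive\F
 &&\mbox{in $\O\times(0,\infty)$,}\label{eq:conc}
\end{align}
where
\begin{equation}\label{eq:flux}
\F=\phi\nabla(\phi\gamma)+k\phi^2\gamma\nabla\log\eta(\phi),\qquad \gamma=|\nabla u|.
\end{equation}
The suspension adheres to the wall and particles do not cross it:
\begin{equation}\label{eq:bc}
u=0,\quad \F\cdot\nn=0\quad\mbox{on $\partial\O\times(0,\infty)$},
\end{equation}
with $\nn$ the outer unit normal. The initial state is
\begin{equation}\label{eq:ic}
\phi(\cdot,0)=\phi_0\quad\mbox{in $\O$}.
\end{equation}

Here $u$ is the axial velocity, $\gamma$ the shear rate, $-\F$ the particle flux, and
$\phi\in[0,1]$ the particle volume fraction divided by its value at maximum packing. We
call $\phi$ the concentration. The viscosity follows Krieger's law \cite{kr72}
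\begin{equation}\label{eq:visc}
\eta(\phi)=(1-\phi)^{-\beta}.
\end{equation}
\end{subequations}
The first term of \eqref{eq:flux} accounts for spatial variations of the collision
frequency, and the second for variations of the viscosity. The number $k=K_\eta/K_c$ is
the ratio of the two corresponding empirical constants. Phillips et al.\ take
$\beta=1.82$ and fit $1/k\approx0.66$; the exponent $\beta=2$ is also common
\cite{co08}. The pressure drop per unit length is $G$, and we take $G=1$ except in
Corollary \ref{cor:rate}.

\subsection{Principal contributions} \label{ssec:contribs}
Theorem \ref{th:main} states that \eqref{eq:model} has a global weak solution for every
smooth or convex cross-section, provided that
\[
k>1\qquad\mbox{and}\qquad\frac1\beta+\frac1{2k}<1.
\]
The parameters of Phillips et al.\ satisfy both conditions. For $\beta\ge2$ the second
condition follows from the first, while for $k<1$ the model is backward parabolic at
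high concentrations (Remark \ref{rem:sharp}).

The model has been in use for more than thirty years, with applications that range from
particle-laden films \cite{co08} to blood flow \cite{mbs10}; see \cite{lc23} for a
recent account. To our knowledge, the existence of solutions has remained open except
where symmetry makes the problem one-dimensional. In such cases, which include the
Couette and Poiseuille profiles computed in \cite{pa92}, the momentum equation can be
integrated explicitly. The mathematical results that we know of concern other
suspension models. Ahnert, M\"unch and Wagner \cite{amw19} derive a drift-flux model
for plane channels by matched asymptotics. Ahnert et al.\ \cite{amnw18} and Barker et
al.\ \cite{bgss23} obtain criteria for ill-posedness from linearised equations.
Canc\`es, Catto, Gati and Le Bris \cite{ccgl05} prove global well-posedness in plane
Couette flow for a mesoscopic model that does not include migration.

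The main obstacle is the term $\phi^2\nabla\gamma$ in $\F$. In a general cross-section,
$\gamma$ is a nonlocal function of $\phi$ of order zero, so this term is as strong as
the diffusion, and it has no evident sign. In Section \ref{ssec:entropy} we find a
convex function $h$ and a vector field $\V$ for which
$\nabla h'(\phi)\cdot\F+\dive\V$ is pointwise a positive definite quadratic form. The
computation starts from a classical Bochner-type identity for $|\nabla u|$; see
Sternberg and Zumbrun \cite{sz98} for a related use of the curvature of level sets. The
new point is the choice of weights, which cancels every term produced by the pressure
drop. The diffusion could not absorb these terms, since they do not vanish with the
shear rate.

The resulting estimate controls $\gamma|\nabla\phi|^2$ rather than $|\nabla\phi|^2$.
The same degeneracy occurs in miscible displacement through porous media without
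molecular diffusion, analysed by Amirat and Ziani \cite{az04} and by Droniou and Talbot
\cite{dt18}. We use their method of converting the weighted estimate into a Sobolev
bound on the weight, and then applying a compensated compactness argument of Kazhikhov
type \cite{kaz98} to obtain strong convergence outside the stagnant zones. In those
works the flux contains no derivative of the weight, and the viscosity is bounded. With
the singular law \eqref{eq:visc}, a stagnant zone can carry stress and cannot be
ignored. We therefore prove two more estimates in Lemma \ref{lem:static}, one on the
area where the shear rate is small and one that leads to equi-integrability of the
shear stress.

We do not prove uniqueness, and we do not treat general three-dimensional flows, for
which the pressure obstructs our entropy computation. The secondary currents that
normal stress differences cause in real suspensions \cite{rl08} are not part of the
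Phillips model.

\subsection{Why the unregularised model?} \label{ssec:why}
Both singular features of \eqref{eq:model} appear in its simplest solutions. The shear
rate vanishes where the velocity is largest, and particles migrate towards such points.
In a circular pipe the steady concentration satisfies
$\phi\,\eta(\phi)^{k-1}|x|=\mbox{const}$, so for $k>1$ it reaches maximum packing on the
axis however dilute the suspension is \cite{pa92}. In computations this cusp is often
removed by adding a nonlocal correction to the shear rate \cite{mm06,ob16}. Theorem
\ref{th:main} shows that the evolution can be continued for all time without any such
correction, and that the cusp does not grow into a plug along the solutions that we
construct.

\section{Assumptions and main result} \label{sec:assump}

\subsection{Assumptions on the data} \label{ssec:assump}
The cross-section and the material parameters satisfy
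\begin{subequations}\label{assum}
\begin{equation}\label{hyp:domain}
\begin{gathered}
\O\subset\RR^2\mbox{ is bounded, open and connected,}\\
\mbox{and is either convex or of class $C^\infty$,}
\end{gathered}
\end{equation}
\begin{equation}\label{hyp:param}
k>1,\qquad\beta>1,\qquad\frac1\beta+\frac1{2k}<1.
\end{equation}
Rectangles and eccentric annuli are thus allowed. The initial concentration is a
measurable function such that
\begin{equation}\label{hyp:init}
\begin{gathered}
0\le\phi_0<1\mbox{ a.e.\ in $\O$, and}\\
(1-\phi_0)^{-\alpha}\in L^1(\O)\mbox{ for some }\alpha>\tfrac{\beta-1}{2}.
\end{gathered}
\end{equation}
\end{subequations}
Any nonnegative $\phi_0$ that is bounded away from $1$ qualifies. By \eqref{hyp:param}
we may decrease $\alpha$ so that
\begin{equation}\label{eq:alpha}
\frac{\beta-1}2<\alpha<\beta\Big(1-\frac1{4k}\Big)-1.
\end{equation}
We fix such an $\alpha$ and set $s=(1+\alpha)/\beta$ and $p=\alpha/\beta$. Then
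$\eta(z)^p=(1-z)^{-\alpha}$, and \eqref{eq:alpha} gives
\begin{equation}\label{eq:exponents}
0<s<1,\qquad 4k(1-s)>1,\qquad p>1-s.
\end{equation}

If $\O$ is smooth, set $\O_m=\O$ for all $m\ge1$. Otherwise, let $(\O_m)_{m\ge1}$ be an
increasing sequence of smooth, convex, nonempty open sets whose union is $\O$. Write
$\varkappa$ for the curvature of $\partial\O_m$, counted positively for a disc. In both
cases there are constants $\varkappa_0\ge0$ and $C_q$, independent of $m$, such that
\begin{gather}
\varkappa\ge-\varkappa_0\mbox{ on $\partial\O_m$},\qquad
|\partial\O_m|\le|\partial\O|,\label{eq:geom}\\
\norm{v-\overline v}_{L^q(\O_m)}\le C_q\norm{\nabla v}_{L^2(\O_m)}
\quad\forall v\in H^1(\O_m),\ \forall q\in[1,\infty),\label{eq:sobolev}
\end{gather}
where $\overline v$ is the mean of $v$ over $\O_m$. For convex sets, \eqref{eq:sobolev}
follows from \cite[Lemmas 7.12 and 7.16]{gt01}.

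We write $Q_T=\O\times(0,T)$ and $q'=q/(q-1)$. The letters $c$ and $C$ denote positive
constants that depend only on $k$, $\beta$, $\alpha$, $\phi_0$, $\O$ and the sequence
$(\O_m)$. Any further dependence is shown by a subscript. No constant depends on $m$.

\subsection{The particle flux where the shear rate vanishes} \label{ssec:fluxdef}
Our estimates do not place $\phi$ in a Sobolev space. They do apply to $\gamma$ and
$\phi\gamma$, and $\nabla\phi$ enters \eqref{eq:flux} only through
$\gamma\nabla\phi=\nabla(\phi\gamma)-\phi\nabla\gamma$. The flux can therefore be
written with ordinary weak derivatives.

\begin{definition}\label{def:flux}
Let $0\le\phi<1$ almost everywhere, and suppose that $\gamma$ and $\phi\gamma$ have
integrable weak gradients in space. We set
\begin{equation}\label{eq:weakflux}
\F[\phi,\gamma]=\phi\nabla(\phi\gamma)
+\frac{k\beta\phi^2}{1-\phi}\big(\nabla(\phi\gamma)-\phi\nabla\gamma\big).
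\end{equation}
\end{definition}

This agrees with \eqref{eq:flux} on any open set where $\phi$ is of class $C^1$.

\subsection{Main result} \label{ssec:results}

\begin{theorem}\label{th:main}
Assume \eqref{assum}, let $\alpha$ satisfy \eqref{eq:alpha}, and take $G=1$. There exist
$r>1$ and a weak solution $(u,\phi)$ to \eqref{eq:model} on $\O\times(0,\infty)$, in the
sense that, for every $T>0$ and with $\gamma=|\nabla u|$,
\begin{subequations}\label{def:sol}
\begin{equation}\label{sol:phi}
\begin{gathered}
\phi:[0,\infty)\to L^2(\O)\mbox{ is weakly continuous},\\
\phi(t)\to\phi_0\mbox{ in $L^2(\O)$ as $t\to0$},\qquad
0\le\phi(t)<1\mbox{ a.e.\ in $\O$}\quad\forall t\ge0,
\end{gathered}
\end{equation}
\begin{equation}\label{sol:u}
\begin{gathered}
u\in L^\infty(0,\infty;H^1_0(\O))\cap L^2(0,T;W^{2,4/3}(\O)),\\
\eta(\phi)\nabla u\in L^r(Q_T)^2,
\end{gathered}
\end{equation}
\begin{equation}\label{sol:F}
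\gamma,\ \phi\gamma\in L^2(0,T;W^{1,4/3}(\O)),\qquad
\F[\phi,\gamma]\in L^2(0,T;L^{4/3}(\O)^2),
\end{equation}
\begin{equation}\label{sol:mom}
\begin{gathered}
\int_\O\eta(\phi(t))\nabla u(t)\cdot\nabla\psi\ud x=G\int_\O\psi\ud x\\
\forall\psi\in W^{1,r'}_0(\O),\mbox{ for a.e.\ $t>0$},
\end{gathered}
\end{equation}
\begin{equation}\label{sol:conc}
\begin{gathered}
\int_\O\phi(t)\psi\ud x+\int_0^t\!\!\int_\O\F[\phi,\gamma]\cdot\nabla\psi\ud x\ud\tau
=\int_\O\phi_0\psi\ud x\\
\forall\psi\in C^1(\RR^2),\ \forall t\ge0.
\end{gathered}
\end{equation}
\end{subequations}
This solution also satisfies $\gamma>0$ almost everywhere, and
\begin{align}
\int_\O(1-\phi(t))^{-\alpha}\ud x&\le C(1+t)&&\mbox{for all $t\ge0$,}\label{eq:nojam}\\
\int_\O\eta(\phi(t))|\nabla u(t)|^2\ud x&=\int_\O u(t)\ud x
 &&\mbox{for a.e.\ $t>0$,}\label{eq:energy}\\
\frac1T\int_0^T\!\!\int_\O u\ud x\ud t&\ge c&&\mbox{for all $T\ge1$.}\label{eq:noclog}
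\end{align}
\end{theorem}

The choice $\psi=1$ in \eqref{sol:conc} shows that the particle volume is conserved.
Estimate \eqref{eq:nojam} excludes plugs of positive area, and \eqref{eq:noclog} says
that the duct does not clog. The latter also allows us to prescribe the flow rate in
place of the pressure drop.

\begin{corollary}\label{cor:rate}
Assume \eqref{assum}. There exist an almost everywhere positive function
$G\in L^1_{\rm loc}([0,\infty))$ and a pair $(u,\phi)$ with $\int_\O u(t)\ud x=1$ for
almost every $t$, such that \eqref{sol:phi}, \eqref{sol:mom} and \eqref{sol:conc} hold
with $G=G(t)$, and \eqref{sol:u} and \eqref{sol:F} hold with integrability in time
replaced by $L^1(0,T)$.
\end{corollary}

\begin{remark}\label{rem:sharp}
If $\O$ is a disc centred at the origin and $\phi$ is smooth and radial, then
$\eta(\phi)\gamma=|x|/2$ and
\[
\F=\frac{|x|}{2\eta(\phi)}\Big(\phi+\frac{(k-1)\beta\phi^2}{1-\phi}\Big)\nabla\phi
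+\frac{\phi^2}{2\eta(\phi)}\frac{x}{|x|}.
\]
For $k<1$, the coefficient of $\nabla\phi$ is negative wherever
$\phi>1/(1+(1-k)\beta)$. Thus, when $\beta\ge2$, Theorem \ref{th:main} covers every
value of $k$ for which the model is forward parabolic, except the borderline value
$k=1$.
\end{remark}

\section{Entropy estimates and approximate problems} \label{sec:approx}

Sections \ref{ssec:entropy} and \ref{ssec:static} do not involve time. In them we fix
$m$, write $U=\O_m$, take any $\phi\in C^\infty(\overline U)$ with values in $(0,1)$, and
let $u\in C^\infty(\overline U)$ solve
\begin{equation}\label{eq:ell}
-\dive(\eta(\phi)\nabla u)=1\mbox{ in $U$},\qquad u=0\mbox{ on $\partial U$}.
\end{equation}
We abbreviate $\eta(\phi)$ to $\eta$, do the same for other functions of $\phi$, and set
\[
\gamma=|\nabla u|,\qquad f=\frac1\eta,\qquad
\bb=\nabla\log\eta=\frac{\beta\nabla\phi}{1-\phi}.
\]
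The function $\gamma$ is Lipschitz continuous, and \eqref{eq:ell} and \eqref{eq:flux}
become
\begin{equation}\label{eq:nondiv}
\Delta u=-f-\bb\cdot\nabla u,\qquad
\F=\Big(\frac{\phi(1-\phi)}\beta+k\phi^2\Big)\gamma\bb+\phi^2\nabla\gamma.
\end{equation}
The set $\{\gamma=0\}$ is Lebesgue null, because $\nabla^2u=0$ almost everywhere on it
while $\Delta u=-f<0$ there. On $\{\gamma>0\}$ we define
\[
\ee=\frac{\nabla u}\gamma,\qquad \Y=\nabla\gamma-(\Delta u)\ee,\qquad
d=\eta^s\Big(\gamma|\bb|^2+\frac{|\Y|^2}\gamma\Big),
\]
and we write $D=\int_Ud\ud x\in[0,\infty]$. The subscripts $\parallel$ and $\perp$ denote
components along $\ee$ and along its rotation $\ee^\perp$ by a right angle. Up to sign,
$Y_\parallel/\gamma$ and $Y_\perp/\gamma$ are the curvatures of the level lines of $u$
and of their orthogonal trajectories.

\subsection{The entropy inequality} \label{ssec:entropy}
The following identity does not use the particular form of $\eta$.

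\begin{lemma}\label{lem:identity}
Let $g,w\in C^1((0,1))$ satisfy
\begin{equation}\label{eq:ode}
w'=(w-g)\frac{\eta'}\eta,
\end{equation}
and set $\V=w(\phi)(\Y-f\ee)$. Then, on $\{\gamma>0\}$,
\begin{equation}\label{eq:identity}
g\,\bb\cdot\nabla\gamma+\dive\V
=w\frac{|\Y|^2}\gamma+w\,b_\perp Y_\perp-g\gamma b_\parallel^2.
\end{equation}
\end{lemma}

\begin{proof}
Let $H=\nabla^2u$, and let $H_{ij}$ be its entries in the basis $(\ee,\ee^\perp)$. Since
$\nabla\gamma=H\ee$,
\begin{equation}\label{eq:frame}
Y_\parallel=-H_{22},\qquad Y_\perp=H_{12},\qquad
\dive\ee=\frac{\Delta u-H_{11}}\gamma=-\frac{Y_\parallel}\gamma.
\end{equation}
In particular $\Y\cdot\nabla\gamma=-\det H$. From $\gamma\Y=H\nabla u-(\Delta u)\nabla u$
we also obtain $\dive(\gamma\Y)=|H|^2-(\Delta u)^2=-2\det H$. Hence
\begin{equation}\label{eq:bochner}
\gamma\dive\Y=\Y\cdot\nabla\gamma.
\end{equation}
The first equation in \eqref{eq:nondiv} gives
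\begin{equation}\label{eq:Yf}
\Y-f\ee=\nabla\gamma+\gamma b_\parallel\ee.
\end{equation}
We combine \eqref{eq:frame}--\eqref{eq:Yf} with $\nabla f=-f\bb$ to find
\begin{align*}
\dive(\Y-f\ee)
&=\frac1\gamma\Y\cdot(\Y-f\ee-\gamma b_\parallel\ee)+\frac{fY_\parallel}\gamma+fb_\parallel\\
&=\frac{|\Y|^2}\gamma-b_\parallel Y_\parallel+fb_\parallel.
\end{align*}
By \eqref{eq:ode}, $\nabla(w(\phi))=w\bb-g\bb$. Taking the product of $w\bb$ with the
left-hand side of \eqref{eq:Yf}, and of $g\bb$ with its right-hand side, we get
\begin{align*}
\dive\V={}&w\Big(\frac{|\Y|^2}\gamma-b_\parallel Y_\parallel+fb_\parallel\Big)
+w\big(\bb\cdot\Y-fb_\parallel\big)\\
&-g\big(\bb\cdot\nabla\gamma+\gamma b_\parallel^2\big).
\end{align*}
The terms containing $f$ cancel, and what remains is \eqref{eq:identity}.
\end{proof}

Define the entropy $h$ on $(0,1)$ by
\begin{equation}\label{def:h}
h''(z)=\frac{\beta^2(1-z)^{-2-\alpha}}{z(1-z+k\beta z)},\qquad
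h(\tfrac12)=h'(\tfrac12)=0.
\end{equation}
Then $h\ge0$, $h''\ge\beta/k$, and $h'$ is a smooth diffeomorphism from $(0,1)$ onto
$\RR$. The function $h$ extends continuously to $z=0$, and
\begin{equation}\label{eq:hbounds}
c(1-z)^{-\alpha}\le1+h(z)\le C(1-z)^{-\alpha}\quad\forall z\in[0,1).
\end{equation}
We set $h(1)=+\infty$.

\begin{proposition}\label{prop:entropy}
Assume \eqref{assum}. For every $\phi$ and $u$ as above,
\begin{equation}\label{eq:entropy}
\int_U\nabla h'(\phi)\cdot\F\ud x\ge cD-C.
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: choice of the weights.}

Since $\eta(z)^s=(1-z)^{-1-\alpha}$, equations \eqref{eq:nondiv} and \eqref{def:h} give
\begin{equation}\label{eq:production}
\nabla h'(\phi)\cdot\F=\eta^s\gamma|\bb|^2+g\,\bb\cdot\nabla\gamma,
\end{equation}
where $g=\rho\eta^s$ and $\rho(z)=\beta z/(1-z+k\beta z)$. The function $\rho$ increases
from $0$ to $1/k$ on $[0,1]$. As $s<1$, we can define a solution to \eqref{eq:ode} by
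\begin{align*}
w(z)&=\eta(z)\int_z^1\frac{g(y)\eta'(y)}{\eta(y)^2}\ud y\\
&=\eta(z)^s\,\beta\int_0^1\rho\big(1-(1-z)\xi\big)\,\xi^{\beta(1-s)-1}\ud\xi.
\end{align*}
The last integral increases with $z$. Therefore
\begin{equation}\label{eq:wbounds}
0\le g\le\frac{\eta^s}k,\qquad
w(0)\eta^s\le w\le\frac{\eta^s}{k(1-s)}=4\theta^2\eta^s,
\end{equation}
where $w(0)>0$, and $\theta=(4k(1-s))^{-1/2}<1$ by \eqref{eq:exponents}.

\emph{Step 2: pointwise inequality.}

From \eqref{eq:wbounds} and Young's inequality,
\[
w|b_\perp Y_\perp|
\le2\theta\,(\eta^s\gamma)^{1/2}|b_\perp|\,\Big(\frac w\gamma\Big)^{1/2}|\Y|
\le\theta\Big(\eta^s\gamma b_\perp^2+w\frac{|\Y|^2}\gamma\Big).
\]
Lemma \ref{lem:identity} and \eqref{eq:production} then show that, on $\{\gamma>0\}$,
\begin{equation}\label{eq:pointwise}
\begin{aligned}
\nabla h'(\phi)\cdot\F+\dive\V
&\ge\Big(1-\frac1k\Big)\eta^s\gamma b_\parallel^2
+(1-\theta)\Big(\eta^s\gamma b_\perp^2+w\frac{|\Y|^2}\gamma\Big)\\
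&\ge c\,d.
\end{aligned}
\end{equation}

\emph{Step 3: the boundary term.}

By the maximum principle and Hopf's lemma, $\gamma>0$ and $\ee=-\nn$ on $\partial U$. The
unit field $-\ee$ extends $\nn$, so $\dive\ee=-\varkappa$ on $\partial U$, and
\eqref{eq:frame} gives $\V\cdot\nn=w(f-\varkappa\gamma)$. Integrating \eqref{eq:ell}
shows that $\int_{\partial U}\eta\gamma\ud\sigma=|U|$. Since $0<w\le4\eta$, we deduce
from \eqref{eq:geom} that
\begin{equation}\label{eq:boundary}
\int_{\partial U}\V\cdot\nn\ud\sigma\le4|\partial\O|+4\varkappa_0|\O|.
\end{equation}

\emph{Step 4: excision of the critical points.}

For $\delta>0$, set $\chi_\delta=\min\{1,(\gamma/\delta-1)^+\}$. This Lipschitz function
vanishes on $\{\gamma\le\delta\}$, and equals $1$ on $\partial U$ when $\delta$ is small.
By \eqref{eq:Yf},
\[
\V\cdot\nabla\gamma=w\big(|\nabla\gamma|^2+\gamma b_\parallel\,\ee\cdot\nabla\gamma\big)
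\ge-\tfrac14w\gamma^2|\bb|^2.
\]
Consequently
\begin{align*}
\int_U\chi_\delta\dive\V\ud x
&=\int_{\partial U}\V\cdot\nn\ud\sigma
-\frac1\delta\int_{\{\delta<\gamma<2\delta\}}\V\cdot\nabla\gamma\ud x\\
&\le C+\delta\int_Uw|\bb|^2\ud x,
\end{align*}
where we used \eqref{eq:boundary}. The last integral is finite because $\phi$ is smooth
with values in a compact subset of $(0,1)$. Multiply \eqref{eq:pointwise} by
$\chi_\delta$, integrate, and let $\delta\to0$. Monotone convergence applies to
$\chi_\delta d$, and dominated convergence to $\chi_\delta\nabla h'(\phi)\cdot\F$. This
proves \eqref{eq:entropy}.
\end{proof}

\subsection{Quantities controlled by the dissipation} \label{ssec:static}

\begin{lemma}\label{lem:static}
Assume \eqref{assum}, let $\phi$ and $u$ be as above, and set $E=\int_U\eta^p\ud x$.
Then, for all $\eps\in(0,1]$ and $q\in[1,\infty)$,
\begin{gather}
\int_U\eta\gamma^2\ud x=\int_Uu\ud x\le C,\label{st:energy}\\
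\norm{\,|\nabla^2u|+|\nabla\gamma|+|\nabla(\phi\gamma)|+|\F|\,}_{L^{4/3}(U)}^2
\le C(1+D),\label{st:second}\\
\int_{\{\gamma\le\eps\}}f\ud x\le C\sqrt\eps\,(1+D),\label{st:stagnant}\\
\norm{\eta^s\gamma}_{L^q(U)}\le C_q\big(1+D+E^{s/p}\big).\label{st:Z}
\end{gather}
\end{lemma}

\begin{proof}
\emph{Step 1: proof of \eqref{st:energy} and \eqref{st:second}.}

Testing \eqref{eq:ell} with $u$ gives the equality in \eqref{st:energy}. The bound
follows from $\eta\ge1$ and the Poincar\'e inequality in $H^1_0(\O)$. By
\eqref{eq:frame} and \eqref{eq:nondiv}, the entries of $\nabla^2u$ in the basis
$(\ee,\ee^\perp)$ are $Y_\parallel-f-\gamma b_\parallel$, $Y_\perp$ and $-Y_\parallel$.
Moreover $|\nabla\phi|\le|\bb|$ and $f\le1$. Each of the four functions in
\eqref{st:second} is thus at most
\[
C(|\Y|+\gamma|\bb|+1)\le C\big(\sqrt{\gamma d}+1\big)
\]
almost everywhere. H\"older's inequality gives
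$\|\sqrt{\gamma d}\|_{L^{4/3}(U)}^2\le\norm{\gamma}_{L^2(U)}D$, and \eqref{st:second}
follows.

\emph{Step 2: proof of \eqref{st:stagnant}.}

Let $\mathbf T$ be the projection of $\nabla u$ onto the closed disc of radius $\eps$.
This Lipschitz field equals $\nabla u$ on $\{\gamma\le\eps\}$ and $\eps\ee$ on
$\{\gamma>\eps\}$. Its divergence is $-f-\gamma b_\parallel$ almost everywhere on the
first set and $-\eps Y_\parallel/\gamma$ on the second. By the divergence theorem,
\[
\int_{\{\gamma\le\eps\}}f\ud x\le\eps|\partial U|
+\int_{\{\gamma\le\eps\}}\gamma|\bb|\ud x
+\int_{\{\gamma>\eps\}}\frac{\eps|\Y|}\gamma\ud x.
\]
Both integrands on the right are at most $\sqrt{\eps d}$, which proves
\eqref{st:stagnant}.

\emph{Step 3: proof of \eqref{st:Z}.}

Set $Z=\eta^s\gamma$. Then $\nabla Z=\eta^s(\nabla\gamma+s\gamma\bb)$, and \eqref{eq:Yf}
shows that
\[
|\nabla Z|\le\eta^s(|\Y|+2\gamma|\bb|)+\eta^{s-1}\le3\sqrt{Zd}+1.
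\]
The function $v=\sqrt{1+Z}$ therefore satisfies $\norm{\nabla v}_{L^2(U)}^2\le C(1+D)$.
By Chebyshev's inequality and \eqref{st:energy}, there is a set $S\subset U$ with
$|S|\ge|U|/2\ge|\O_1|/2$ on which $\eta^p\le4E/|U|$ and $\gamma\le C$. On this set
$v^2\le C(1+E^{s/p})$. Since
\[
\overline v\le\sup_Sv+|S|^{-1/2}\norm{v-\overline v}_{L^2(U)},
\]
inequality \eqref{eq:sobolev} with exponents $2$ and $2q$ yields \eqref{st:Z}.
\end{proof}

\subsection{Approximate solutions} \label{ssec:galerkin}
The cancellation in Lemma \ref{lem:identity} requires \eqref{eq:ell} to hold exactly,
so we discretise only the concentration equation. As in the boundedness-by-entropy
method \cite{ju15}, the unknown is $v=h'(\phi)$. Write $\Phi=(h')^{-1}:\RR\to(0,1)$.

We first choose polynomials $v_m^0$ on $\RR^2$ such that
\begin{equation}\label{eq:initapprox}
\Phi(v_m^0)\to\phi_0\mbox{ in $L^2(\O)$},\qquad
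\int_\O h(\Phi(v_m^0))\ud x\le\int_\O h(\phi_0)\ud x+\frac1m.
\end{equation}
The right-hand side is finite by \eqref{hyp:init} and \eqref{eq:hbounds}. To construct
$v_m^0$, truncate $\phi_0$ to $[1/j,1-1/j]$ with $j\ge3$, which does not increase
$h(\phi_0)$. The image of this truncation under $h'$ is bounded, so it is the almost
everywhere limit of polynomials that are uniformly bounded on $\O$. Dominated
convergence and a diagonal choice give \eqref{eq:initapprox}.

Let $P_m$ be the space of polynomials of degree at most $\max\{m,\deg v_m^0\}$. For
$v\in P_m$, denote by $\F(v)$ the flux \eqref{eq:flux} formed from $\phi=\Phi(v)$ and
the solution to \eqref{eq:ell} on $\O_m$.

\begin{definition}\label{def:approx}
An \emph{approximate solution of order $m$} is a function
$v_m\in C^1([0,\infty);P_m)$ such that $v_m(0)=v_m^0$ and
\begin{equation}\label{eq:galerkin}
\int_{\O_m}\partial_t\Phi(v_m)\,\psi\ud x=-\int_{\O_m}\F(v_m)\cdot\nabla\psi\ud x
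\quad\forall\psi\in P_m,\ \forall t\ge0.
\end{equation}
We write $\phi_m=\Phi(v_m)$, and $u_m$, $\gamma_m$, $\eta_m$, $f_m$, $\F_m$, $D_m$, $E_m$
for the quantities associated with $\phi_m$ at each time.
\end{definition}

\begin{lemma}\label{lem:galerkin}
Assume \eqref{assum}. For every $m$ there is an approximate solution of order $m$. It
conserves $\int_{\O_m}\phi_m\ud x$ and satisfies, for all $t\ge0$,
\begin{equation}\label{eq:entropym}
\int_{\O_m}h(\phi_m(t))\ud x+c\int_0^tD_m\ud\tau\le\int_\O h(\phi_0)\ud x+\frac1m+Ct.
\end{equation}
\end{lemma}

\begin{proof}
In a basis $(\psi_i)$ of $P_m$, \eqref{eq:galerkin} is a system of ordinary differential
equations whose mass matrix $(\int_{\O_m}\Phi'(v)\psi_i\psi_j\ud x)$ is positive definite
and continuous in $v$. By Schauder's estimates, $u\in C^2(\overline{\O}_m)$ depends
continuously on $v\in P_m$. Along a convergent sequence in $P_m$, the shear rates
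therefore converge uniformly and have bounded gradients, so these gradients converge
weakly-$\ast$ in $L^\infty$. Hence the right-hand side of \eqref{eq:galerkin} is
continuous in $v$, and Peano's theorem provides a solution on a maximal interval
$[0,T_*)$.

The choice $\psi=1$ gives conservation of $\int_{\O_m}\phi_m\ud x>0$. The choice
$\psi=v_m(t)=h'(\phi_m(t))$ and Proposition \ref{prop:entropy} give \eqref{eq:entropym}
for $t<T_*$.

Suppose that $T_*<\infty$. Then there are times $t_j\to T_*$ such that
$\norm{v_m(t_j)}\to\infty$ and $v_m(t_j)/\norm{v_m(t_j)}\to\hat v\ne0$ in $P_m$. On
$\{\hat v>0\}$ we have $h(\phi_m(t_j))\to\infty$, so Fatou's lemma and
\eqref{eq:entropym} force $\hat v\le0$ in $\O_m$. A nonzero polynomial vanishes only on a
null set, and thus $\hat v<0$ almost everywhere in $\O_m$. It follows that
$\phi_m(t_j)\to0$ almost everywhere, which contradicts the conservation of
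$\int_{\O_m}\phi_m\ud x$.
\end{proof}

From now on $\phi_m$, $u_m$, $\gamma_m$, $\F_m$ and their spatial derivatives, computed
in $\O_m$, are extended by zero to $\O$, and $\eta_m=\eta(\phi_m)$ on $\O$. In
particular $u_m(t)\in W^{1,q}_0(\O)$ for every $q<\infty$.

\begin{lemma}\label{lem:uniform}
Assume \eqref{assum}. There exist $r\in(1,2)$ and $a>1$ such that, for all $T>0$ and
$\eps\in(0,1]$,
\begin{gather}
\sup_{[0,T]}E_m+\int_0^TD_m\ud t\le C(1+T),\label{un:entropy}\\
\norm{\,|\nabla^2u_m|+|\nabla\gamma_m|+|\nabla(\phi_m\gamma_m)|+|\F_m|\,}_{L^2(0,T;L^{4/3}(\O))}
\le C_T,\label{un:second}\\
\meas\{(x,t)\in\O_m\times(0,T):\gamma_m\le\eps\}\le C_T\,\eps^{p/(2+2p)},
\label{un:stagnant}\\
\norm{\eta_m\gamma_m}_{L^r(Q_T)}+\norm{u_m}_{L^a(0,T;W^{1,r'}_0(\O))}\le C_T.
\label{un:stress}
\end{gather}
\end{lemma}

\begin{proof}
Estimate \eqref{un:entropy} follows from \eqref{eq:entropym} and \eqref{eq:hbounds}, and
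\eqref{un:second} then follows from \eqref{st:second}. For \eqref{un:stagnant}, split the
set according to whether $\eta_m\le\Lambda$ or $\eta_m>\Lambda$. By \eqref{st:stagnant}
and \eqref{un:entropy}, its measure is at most $C_T(\Lambda\sqrt\eps+\Lambda^{-p})$, and
we take $\Lambda=\eps^{-1/(2+2p)}$.

By \eqref{st:Z} and \eqref{un:entropy}, $Z_m=\eta_m^s\gamma_m$ is bounded in
$L^1(0,T;L^q(\O))$ for every $q<\infty$. For $\lambda\in(\frac12,1)$, write
\[
\eta_m\gamma_m=Z_m^\lambda\,(\eta_m^{1/2}\gamma_m)^{1-\lambda}\,\eta_m^\mu,\qquad
\mu=\lambda(1-s)+\frac{1-\lambda}2.
\]
As $\lambda\to1$, $\mu/p$ tends to $(1-s)/p$, which is less than $1$ by
\eqref{eq:exponents}. We can thus fix $\lambda$ close to $1$, and then $q$ large, so that
\[
\frac\lambda q+\frac{1-\lambda}2+\frac\mu p\le\lambda.
\]
Set $r=1/\lambda$. H\"older's inequality, \eqref{st:energy} and \eqref{un:entropy} give
\[
\norm{\eta_m(t)\gamma_m(t)}_{L^r(\O)}^r\le C_T\norm{Z_m(t)}_{L^q(\O)}
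\quad\forall t\in[0,T],
\]
and the first bound in \eqref{un:stress} follows. Finally, $\gamma_m\le Z_m$ is bounded
in both $L^1(0,T;L^{2r'}(\O))$ and $L^\infty(0,T;L^2(\O))$. Since $2<r'<2r'$,
interpolation bounds it in $L^a(0,T;L^{r'}(\O))$ for some $a\in(1,\infty)$ that depends
only on $r$.
\end{proof}

\section{Proof of Theorem \ref{th:main}} \label{sec:proof}

Throughout this section we assume \eqref{assum} and work with the approximate solutions
of Lemma \ref{lem:galerkin}. Subsequences are chosen diagonally over $T\in\NN$ and are
not relabelled.

\subsection{Weak limits} \label{ssec:extraction}
Every polynomial $\psi$ belongs to $P_m$ for large $m$. By \eqref{eq:galerkin} and
\eqref{un:second}, the functions $t\mapsto\int_\O\phi_m(t)\psi\ud x$ are then bounded in
$H^1(0,T)$. Polynomials are dense in $L^2(\O)$ and $0\le\phi_m\le1$, so the
Arzel\`a--Ascoli theorem gives a subsequence and a weakly continuous
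$\phi:[0,\infty)\to L^2(\O)$ such that
\begin{equation}\label{cv:phiweak}
\phi_m(t)\weakto\phi(t)\quad\mbox{weakly in $L^2(\O)$, for every $t\ge0$}.
\end{equation}
We have $0\le\phi\le1$, and $\phi(0)=\phi_0$ by \eqref{eq:initapprox}. Since $h$ is
convex and lower semicontinuous on $[0,1]$, and $h(0)|\O\setminus\O_m|\to0$, estimate
\eqref{eq:entropym} implies
\begin{equation}\label{eq:entropylimit}
\int_\O h(\phi(t))\ud x\le\int_\O h(\phi_0)\ud x+Ct\quad\forall t\ge0.
\end{equation}
With \eqref{eq:hbounds}, this proves \eqref{eq:nojam} and shows that $\phi(t)<1$ almost
everywhere. The function $h(z)-\beta z^2/(2k)$ is also convex. The weak lower
semicontinuity of its integral and \eqref{eq:entropylimit} give
$\limsup_{t\to0}\norm{\phi(t)}_{L^2(\O)}\le\norm{\phi_0}_{L^2(\O)}$, which completes the
proof of \eqref{sol:phi}.

By \eqref{st:energy} and \eqref{un:stress} we may also assume that, for every $T>0$,
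\begin{equation}\label{cv:uweak}
\begin{gathered}
u_m\weakto u\quad\mbox{weakly-$\ast$ in $L^\infty(0,\infty;H^1_0(\O))$}\\
\mbox{and weakly in $L^a(0,T;W^{1,r'}_0(\O))$}.
\end{gathered}
\end{equation}

\subsection{Strong convergence of the concentration} \label{ssec:strongphi}

\begin{lemma}\label{lem:strongphi}
For every $T>0$, $\phi_m\to\phi$ strongly in $L^2(Q_T)$.
\end{lemma}

\begin{proof}
As $|\phi_m-\phi|\le1$, it suffices to prove convergence on $B\times(0,T)$ for every disc
$B$ with $\overline B\subset\O$. Such a disc lies in $\O_m$ for large $m$.

\emph{Step 1: convergence with the shear rate as a weight.}

Let $\zeta\in C^\infty(\overline B\times[0,T])$, and write
\[
\gamma_m(\phi_m-\phi)^2=(\phi_m-\phi)(\phi_m\gamma_m-\zeta\gamma_m)
+(\phi_m-\phi)\gamma_m(\zeta-\phi).
\]
By \eqref{st:energy} and \eqref{un:second}, the sequence $\phi_m\gamma_m-\zeta\gamma_m$
is bounded in $L^2(0,T;W^{1,4/3}(B))$. Lemma \ref{lem:cc} and \eqref{cv:phiweak} show
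that the integral of the first term tends to $0$. By \eqref{st:energy}, the integral of
the second is at most $C_T\norm{\zeta-\phi}_{L^2(B\times(0,T))}$, which is as small as we
please. Therefore
\begin{equation}\label{cv:weighted}
\int_0^T\!\!\int_B\gamma_m(\phi_m-\phi)^2\ud x\ud t\to0.
\end{equation}

\emph{Step 2: removal of the weight.}

For $\eps\in(0,1]$, estimate \eqref{un:stagnant} gives
\[
\int_0^T\!\!\int_B(\phi_m-\phi)^2\ud x\ud t
\le\frac1\eps\int_0^T\!\!\int_B\gamma_m(\phi_m-\phi)^2\ud x\ud t+C_T\,\eps^{p/(2+2p)}.
\]
Let $m\to\infty$ using \eqref{cv:weighted}, and then let $\eps\to0$.
\end{proof}

Since $\phi<1$ almost everywhere, a further subsequence satisfies
\begin{equation}\label{cv:ae}
\phi_m\to\phi\quad\mbox{and}\quad\eta_m\to\eta(\phi)<\infty
\quad\mbox{a.e.\ in $\O\times(0,\infty)$}.
\end{equation}

\subsection{The momentum equation and strong convergence of the velocity}
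\label{ssec:strongu}
We have no bound on $\partial_tu_m$, and the limit equation is not uniformly elliptic.
Strong convergence comes instead from the energy equality, which holds because the two
spatial exponents in \eqref{un:stress} are conjugate.

\begin{lemma}\label{lem:strongu}
The pair $(u,\phi)$ satisfies \eqref{sol:mom} and \eqref{eq:energy}. For every $T>0$,
$\eta(\phi)\nabla u\in L^r(Q_T)^2$ and $\nabla u_m\to\nabla u$ strongly in $L^2(Q_T)^2$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:product}, using the convergences \eqref{cv:uweak} and \eqref{cv:ae}
and the bounds \eqref{un:stress} and \eqref{st:energy}. This gives
\begin{align}
\eta_m\nabla u_m&\weakto\eta(\phi)\nabla u&&\mbox{weakly in $L^r(Q_T)^2$},
\label{cv:stress}\\
\eta_m^{1/2}\nabla u_m&\weakto\eta(\phi)^{1/2}\nabla u&&\mbox{weakly in $L^2(Q_T)^2$}.
\label{cv:half}
\end{align}
Any $\psi\in C^\infty_c(\O)$ is supported in $\O_m$ for large $m$. Test \eqref{eq:ell}
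with $\psi$, multiply by a bounded function of time, and integrate. By
\eqref{cv:stress}, the identity in \eqref{sol:mom} holds for this $\psi$ and almost every
$t$. Letting $\psi$ run through a countable dense subset of $W^{1,r'}_0(\O)$ proves
\eqref{sol:mom}. By \eqref{cv:uweak}, $u(t)$ is an admissible test function for almost
every $t$, whence \eqref{eq:energy}. It follows that
\[
\int_{Q_T}\eta_m|\nabla u_m|^2=\int_{Q_T}u_m\to\int_{Q_T}u
=\int_{Q_T}\eta(\phi)|\nabla u|^2,
\]
so the convergence in \eqref{cv:half} is strong. To conclude, multiply it by
$\eta_m^{-1/2}$, which is bounded by $1$ and converges almost everywhere.
\end{proof}

In particular $\gamma_m\to\gamma$ in $L^2(Q_T)$. Together with \eqref{un:stagnant} and
$|\O\setminus\O_m|\to0$, this shows that $\{\gamma=0\}\cap Q_T$ has measure at most
$C_T\,\eps^{p/(2+2p)}$ for every $\eps\in(0,1]$. Hence $\gamma>0$ almost everywhere.

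\subsection{The limit of the concentration equation} \label{ssec:limitconc}
By Lemmas \ref{lem:strongphi} and \ref{lem:strongu}, the sequences $\nabla u_m$,
$\gamma_m$ and $\phi_m\gamma_m$ converge in $L^2(Q_T)$ to $\nabla u$, $\gamma$ and
$\phi\gamma$. Every compact subset of $\O$ lies in $\O_m$ for large $m$. The bound
\eqref{un:second} therefore implies that
\[
\nabla^2u_m\weakto\nabla^2u,\qquad\nabla\gamma_m\weakto\nabla\gamma,\qquad
\nabla(\phi_m\gamma_m)\weakto\nabla(\phi\gamma)
\]
weakly in $L^2(0,T;L^{4/3}(\O))$. This completes the proof of \eqref{sol:u} and gives the
first part of \eqref{sol:F}.

Set $\mathbf z_m=\nabla(\phi_m\gamma_m)-\phi_m\nabla\gamma_m$, so that
\[
\F_m=\phi_m\nabla(\phi_m\gamma_m)+\frac{k\beta\phi_m^2}{1-\phi_m}\,\mathbf z_m.
\]
By Lemma \ref{lem:product}, the first term converges weakly in $L^{4/3}(Q_T)^2$ to
$\phi\nabla(\phi\gamma)$, and $\mathbf z_m$ converges weakly in the same space to
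$\nabla(\phi\gamma)-\phi\nabla\gamma$. The coefficient of $\mathbf z_m$ need not be
bounded, but by \eqref{cv:ae} it converges almost everywhere to a finite limit. The
second term as a whole is bounded in $L^{4/3}(Q_T)^2$, since $\F_m$ and the first term
are. Lemma \ref{lem:product} applies once more and, in view of \eqref{un:second},
\[
\F_m\weakto\F[\phi,\gamma]\quad\mbox{weakly in $L^2(0,T;L^{4/3}(\O)^2)$}.
\]
This proves \eqref{sol:F}. Now integrate \eqref{eq:galerkin} over $(0,t)$ for a fixed
polynomial $\psi$, and let $m\to\infty$ using \eqref{eq:initapprox} and
\eqref{cv:phiweak}. We obtain \eqref{sol:conc} for polynomials. Any $\psi\in C^1(\RR^2)$
is a limit of polynomials in the $C^1$ norm on $\overline\O$, so \eqref{sol:conc} holds
in general.

\subsection{The flow rate} \label{ssec:rate}
It remains to prove \eqref{eq:noclog}. Jensen's inequality, the conservation property in
Lemma \ref{lem:galerkin} and \eqref{eq:initapprox} provide $c_0>0$ such that, for all
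large $m$ and all $t\ge0$,
\[
\int_{\O_m}f_m(t)\ud x
\ge|\O_m|^{1-\beta}\Big(\int_{\O_m}\big(1-\Phi(v_m^0)\big)\ud x\Big)^\beta\ge2c_0.
\]
On $\{\gamma_m>\eps\}$ we have $f_m\le1\le\eps^{-2}\eta_m\gamma_m^2$. Hence, by
\eqref{st:energy} and \eqref{st:stagnant},
\[
2c_0\le\eps^{-2}\int_\O u_m(t)\ud x+C\sqrt\eps\,(1+D_m(t)).
\]
Average this over $(0,T)$ with $T\ge1$. By \eqref{un:entropy}, the average of the last
term is at most $C\sqrt\eps$, with $C$ independent of $T$. Fix $\eps$ so that this is at
most $c_0$, and let $m\to\infty$. We obtain \eqref{eq:noclog} with $c=c_0\eps^2$, and
Theorem \ref{th:main} is proved. \qed

\begin{proof}[Proof of Corollary \ref{cor:rate}]
Let $(u,\phi)$ be given by Theorem \ref{th:main}, and set
$\Theta(t)=\int_0^t\int_\O u\ud x\ud\tau$. This function is Lipschitz continuous. Its
derivative is positive almost everywhere, by \eqref{eq:energy} and the positivity of
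$\gamma$, and $\Theta(t)\to\infty$ by \eqref{eq:noclog}. Its inverse $\vartheta$ is
therefore defined on $[0,\infty)$ and locally absolutely continuous, with
$\vartheta'=1/(\Theta'\circ\vartheta)$ almost everywhere. Define
\[
G=\vartheta',\qquad\tilde\phi(t)=\phi(\vartheta(t)),\qquad
\tilde u(t)=G(t)\,u(\vartheta(t)).
\]
Since $\Theta$ maps null sets to null sets, for almost every $t$ we have
$\int_\O\tilde u(t)\ud x=1$, and $(\tilde u,\tilde\phi)$ satisfies \eqref{sol:mom}. The
flux \eqref{eq:weakflux} is linear in $\gamma$, so the flux of the new pair at time $t$
is $G(t)\F[\phi,\gamma](\vartheta(t))$. The change of variable $\tau=\vartheta(t)$ gives
\eqref{sol:conc} and the stated integrability in time, while \eqref{sol:phi} follows
from the continuity of $\vartheta$.
\end{proof}

\appendix

\section{Two convergence lemmas} \label{sec:app}

The first lemma is an elementary case of the compensated compactness results in
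Kazhikhov \cite{kaz98} and Droniou--Talbot \cite[Appendix B]{dt18}. The second is a
standard consequence of Egorov's theorem.

\begin{lemma}\label{lem:cc}
Let $B\subset\RR^2$ be a disc. Suppose that $(y_m)$ is bounded in
$L^\infty(0,T;L^2(B))$, that $y_m(t)\weakto0$ weakly in $L^2(B)$ for almost every $t$, and
that $(z_m)$ is bounded in $L^2(0,T;W^{1,4/3}(B))$. Then
$\int_0^T\int_By_mz_m\ud x\ud t\to0$.
\end{lemma}

\begin{proof}
The space $X=W^{1,4/3}(B)$ embeds compactly in $L^2(B)$, so $L^2(B)$ embeds compactly in
$X'$. Thus $\norm{y_m(t)}_{X'}\to0$ for almost every $t$, and $y_m\to0$ in $L^2(0,T;X')$
by dominated convergence. The integral is at most
$\norm{y_m}_{L^2(0,T;X')}\norm{z_m}_{L^2(0,T;X)}$ in absolute value.
\end{proof}

\begin{lemma}\label{lem:product}
Let $y_m$ and $y$ be real-valued measurable functions on $Q_T$ such that $y_m\to y$
almost everywhere, and let $z_m\weakto z$ weakly in $L^1(Q_T)$. If $(y_mz_m)$ is bounded
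in $L^q(Q_T)$ for some $q\in(1,\infty)$, then $y_mz_m\weakto yz$ weakly in $L^q(Q_T)$.
\end{lemma}

\begin{proof}
Let $\xi$ be the weak limit in $L^q(Q_T)$ of a subsequence of $(y_mz_m)$. By Egorov's
theorem, outside a set of arbitrarily small measure $y$ is bounded and $y_m\to y$
uniformly. There $y_mz_m\weakto yz$ weakly in $L^1$, so $\xi=yz$. Hence $\xi=yz$ almost
everywhere in $Q_T$, and the whole sequence converges.
\end{proof}

\end{document}
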